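\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Exact Critical Scaling of a Gravitational Link-adding Network Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the gravitational link-adding model, two random links compete through the
gravity $m_im_j/r_{ij}^a$. Simulations of the maximum-gravity strategy in
two-dimensional free space have suggested new critical exponents, some varying
with $a$. We determine the critical behavior rigorously for every $a>0$. The
mean cluster mass diverges as $1/[4(T_c-T)]$, and the giant component grows
linearly. In a window of width $N^{-1/3}$ about a nonrandom pseudo-critical
point, the largest masses are of order $N^{2/3}$ and converge, after rescaling,
to Aldous's multiplicative coalescent. Thus $\beta=\gamma=1$ and $1/\nu=1/3$.
The decay exponent enters the limit laws only through the threshold and one
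scale factor. To our knowledge, the critical window of an Achlioptas process
was previously known only for rules that treat all large clusters alike.
\end{abstract}

\maketitle

\section{Introduction}

Long-range correlations can change the critical behavior of percolation. When
they decay as $r^{-a}$ with small enough $a$, the theory of Weinrib and Halperin
\cite{WH} predicts the correlation-length exponent $2/a$. It is natural to ask
whether a distance exponent has a similar effect when the correlations come
from a growth rule.

In an Achlioptas process \cite{ADS}, a rule selects one of two random links at
each step. Bounded-size rules, which treat all masses above a fixed cutoff
alike, are well understood. They have the Erd\H{o}s--R\'enyi (ER) exponents
\cite{SW,JS,RWb}, and Bhamidi, Budhiraja and Wang \cite{BBW} proved that their
critical window is described by the multiplicative coalescent \cite{Aldous}.
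Much less is known without a cutoff. Riordan and Warnke proved that the
transition is continuous \cite{RW}. For rules depending only on masses they
proved convergence until the mean cluster mass diverges, and for the reverse
product rule they identified that time with the threshold \cite{RWs}. Rules
that choose each end of a link separately, preferring large clusters, have been
studied by scaling theory \cite{dC,HD}.

Zhu, Jia, Kim, Wang and Stanley \cite{Zhu} introduced a rule that depends both
on unbounded masses and on distance. For the maximum-gravity strategy
$G_{\max}$ in free space, they collapsed their susceptibility data with
$1/\nu=0.3$ and $\gamma/\nu=0.75$. Later simulations \cite{Zhu2} gave values of
$\beta$ from $0.89$ to $1.03$, depending on $a$.

In this paper we obtain the exponents of that model and the limit law of its
critical clusters. The main difficulty is feedback. The chance of accepting a
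link depends on the whole network, and its fluctuations might move the
transition by more than the width of the window. We replace this chance by its
self-consistent mean. The resulting process is monotone and obeys a
disjoint-occurrence inequality, which controls its moments. We then trap the
real network between two copies of this process whose clocks differ by
$o(N^{-1/3})$.

\section{Model}

The $N=L^2$ nodes occupy an $L\times L$ rhombus of the triangular lattice, with
free boundary. At each step four independent uniform nodes are drawn, forming
two candidate links. A link between different clusters has gravity
\[
g_{ij}=m_im_j/r_{ij}^{a},
\]
where $m_i$ is the mass of the cluster of $i$ and $r_{ij}$ is the distance. The
candidate with larger gravity is added. As in Ref.~\cite{Zhu}, an intra-cluster
candidate always beats an inter-cluster one. A candidate with equal ends counts
as intra-cluster, and ties are decided by a fair coin. This is strategy
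$G_{\max}$ in case I of Ref.~\cite{Zhu}. The unit of length does not affect the
rule, so we give the long diagonal length $1$. Then $g_{ij}\ge m_im_j$.

Let $T$ be the number of steps divided by $N$. Write $M_1\ge M_2\ge\cdots$ for
the cluster masses, and put
\[
C=M_1/N,\qquad S_q=\frac1N\sum_i m_i^q,\qquad \chi=S_1 .
\]
We write whp for ``with probability tending to one as $N\to\infty$''. Let
$\xi(t)$ be the standard multiplicative coalescent \cite{Aldous}. For fixed $t$
it is distributed as the decreasing sequence of excursion lengths of
$B(u)+tu-u^2/2$ above its running minimum, where $B$ is Brownian motion.

\medskip\noindent
\textbf{Theorem.} \emph{For every $a>0$ there are constants $T_c\in[1/4,1]$ and
$\kappa>0$, and a nonrandom sequence $T_N\to T_c$, for which the following three
scaling relations hold. Put $\delta=\min(1/40,1/a)$.}

\emph{For $T<T_c$ and $n=1,2,\dots$, the moment $S_n(T)$ converges in probability
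to a finite number $\sigma_n(T)$. As $T\uparrow T_c$,}
\begin{equation}\label{sub}
\sigma_1(T)=\frac{1+O((T_c-T)^{2\delta})}{4(T_c-T)},\qquad
\frac{\sigma_2(T)}{\sigma_1(T)^3}\to\kappa .
\end{equation}
\emph{For every $\zeta>0$ and every sufficiently small fixed $\varepsilon>0$, whp}
\begin{equation}\label{super}
\left|C(T_c+\varepsilon)-8\varepsilon/\kappa\right|\le\zeta\varepsilon .
\end{equation}
\emph{Jointly for any finite set of real $t$, in distribution in $\ell^2$,}
\begin{equation}\label{window}
\kappa^{1/3}N^{-2/3}\big(M_n(T_N+tN^{-1/3})\big)_{n\ge1}
\ \longrightarrow\ \xi(4\kappa^{-2/3}t).
\end{equation}

\section{Analytical results}

We use three published results on random graphs. Let $N_{\ge k}$ be the number
of nodes in clusters of mass at least $k$.

(R1) Consider any rule that adds one of the two candidates. For each $c>0$
there is $k$ such that whp $N_{\ge k}<M_1+cN$ at all steps (Theorem 2 of
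Ref.~\cite{RW}).

(R2) Join vertices of weights $x_A,x_B$ independently with probability
$1-e^{-qx_Ax_B}$, and put $\Sigma_n=\sum_Ax_A^n$. If $\Sigma_3/\Sigma_2^3\to1$,
$q-1/\Sigma_2\to t$ and $\max_Ax_A/\Sigma_2\to0$, then the ordered component
weights converge in law to $\xi(t)$ in $\ell^2$. The ordered component weights
$y$ of a subgraph and $z$ of a graph satisfy
$\|z-y\|^2\le\|z\|^2-\|y\|^2$. The multiplicative coalescent is a Feller process
on $\ell^2$ (Ref.~\cite{Aldous}, in particular Proposition 4 and Lemma 17).

(R3) Start from a network with bounded $S_2$ and link each pair independently
with probability $1-e^{-u/N}$. Suppose $d=u-1/S_1>0$ and
$dS_1^2S_3/S_2^2\le3/8$. Then (Theorem 2.1 of Ref.~\cite{JS})
\[
C=\frac{2dS_1^3}{S_2}\left[1+O\!\left(dS_1+dS_1^2S_3/S_2^2\right)\right]+o_P(1).
\]

Throughout, we set
\[
p=\tfrac1{20},\quad \eta=\tfrac{\delta}{20},\quad \theta=\tfrac{\eta}{10},\quad
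\Lambda=N^{1/3-\eta},\quad \Delta=N^{-1/3-\eta/4}.
\]
Constants in $\lesssim$ and $O(\cdot)$ may depend on $a$ and on the order of a
moment, but not on $N$, $T$ or $g$. A probability is \emph{overwhelming} if it
is $1-O(N^{-n})$ for every $n$. Until the end of the proof, the steps occur at
the times of a Poisson process of rate $N$.

\medskip\noindent\emph{Monotone coupling.}
Let $\omega$ be the partition into clusters, and write $i\not\sim j$ when $i$ and
$j$ lie in different clusters. An inter-cluster candidate of gravity $g$ wins
with probability
\[
H(\omega,g)=\frac1{N^2}\sum_{i\not\sim j}
\left[\mathbf 1(g_{ij}<g)+\tfrac12\mathbf 1(g_{ij}=g)\right],
\]
the sum being over ordered pairs. An unordered inter-cluster pair is therefore
linked at rate $4H(\omega,g_{ij})/N$. Write $\omega\preceq\omega'$ if each
cluster of $\omega$ lies in a cluster of $\omega'$. Then $H$ is nondecreasing in
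$g$ and nonincreasing in $\omega$. Moreover,
\begin{align}
1-H(\omega,g)&\lesssim S_p\,g^{-\delta}+\chi/N,\label{tail1}\\
1-H(\omega,g)&\le 2N_{\ge k}/N+k/N+O\big((k^2/g)^{2/a}\big).\label{tail2}
\end{align}
For (\ref{tail1}), the fraction of intra-cluster pairs is $\chi/N$. To the other
pairs apply Markov's inequality, using
$g_{ij}^\delta\le(m_i^p+m_j^p)/(2r_{ij})$ and
$\sum_{j\ne i}r_{ij}^{-1}\lesssim N$. For (\ref{tail2}), note that $m_i,m_j<k$ and
$g_{ij}\ge g$ force $r_{ij}<(k^2/g)^{1/a}$.

Give each unordered pair an independent Poisson set of marks
$(T,u)\in[0,\infty)\times[0,2]$ of intensity $4/N$. Given an acceptance function
$f_T(g)$, nondecreasing in $g$, let a mark on $\{i,j\}$ merge the two clusters
if $u\le f_T(g_{ij})$. The model corresponds to $f_T=H(\omega_{T-},\cdot)$. We call
a process \emph{driven} if $f$ is nonrandom.

If two processes satisfy $\omega\preceq\omega'$ just before a mark, and
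$f\le f'$ at that time, then the order survives the mark. Indeed, its ends are
either already joined in $\omega'$ or have at least as much gravity there. In
the same way, adding marks makes a driven process coarser. Also, the $|A|-1$
marks that built a cluster $A$ of a driven process still build it when all other
marks are removed. Hence any set of marks containing them puts $A$ inside one
cluster. We call this property \emph{locality}.

Driven processes obey an inequality of van den Berg--Kesten type \cite{BK}. For
nonnegative nondecreasing functions $\psi_l$,
\begin{equation}\label{bk}
\E\Big[\prod_{l=1}^n\psi_l(m_{i_l});\ i_1,\dots,i_n\text{ in distinct clusters}\Big]
\le\prod_{l=1}^n\E\,\psi_l(m_{i_l}).
\end{equation}
To prove it, fix a set $U\not\ni i_n$ and run the process separately in $U$ and
in its complement. The set $U$ is a union of clusters of the full process exactly
when no mark between the two parts passes the acceptance test computed from
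these separate runs. In that case the full process agrees with them.

Condition on all marks with an end in $U$. The event just described is
decreasing in the remaining marks. The mass of $i_n$ in the complement is
increasing in them, and is at most its mass in the full process. By Harris's
inequality \cite{LP}, the conditional mean of $\psi_n(m_{i_n})$ on this event is
at most $\E\psi_n(m_{i_n})$. Sum over the possible unions $U$ of the clusters of
$i_1,\dots,i_{n-1}$, and use induction on $n$. This proves (\ref{bk}).

Separating pairs in the same cluster from the others, we obtain
\begin{equation}\label{var}
\operatorname{Var}S_q\le \E S_{2q+1}/N .
\end{equation}

\medskip\noindent\emph{The reference process.}
By (R1) and (\ref{tail2}), there is a constant $K\ge2$ such that, whp, the model
has $H(\omega,K)\ge1-\theta$ as long as $M_1\le\theta N/10$. Define
\[
\phi(g)=N^{-3/5}\quad(g<K),\qquad \phi(g)=1-\theta\quad(g\ge K),
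\]
and let $\hat\omega$ be the process with acceptance function $\max(H,\phi)$.

In any partition, at most $bN^2$ unordered inter-cluster pairs have
$H(\omega,g_{ij})<b$. Marks with $H<u\le N^{-3/5}$ therefore arrive at total rate
at most $4N^{-1/5}$. So whp $\hat\omega$ equals the model until $T=2$ or
$M_1>\theta N/10$, whichever comes first.

The \emph{reference process} $\bar\omega$ is the driven process with
\[
f_T(g)=\max\{h_T(g),\phi(g)\},\qquad h_T(g)=\E H(\bar\omega_T,g).
\]
It is a nonlinear Markov process in the sense of McKean \cite{McK}. Its law solves
a finite system of differential equations with Lipschitz right-hand side, so it
exists and is unique. From now on $f$ denotes this function. Put
$s_q=\E S_q(\bar\omega_T)$ and $s=s_1$. Define $T_\Lambda$, $T_*$ and $T_N$ by
\[
s(T_\Lambda)=\Lambda,\qquad s(T_*)=2\Lambda,\qquad T_N=T_\Lambda+\frac1{4\Lambda}.
\]

\medskip\noindent\emph{Moments.}
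With $\Psi_q(m,n)=(m+n)^{q+1}-m^{q+1}-n^{q+1}$, we have
\begin{equation}\label{drift}
s_q'=\frac2{N^2}\,\E\sum_{i\not\sim j}f_T(g_{ij})\Psi_q(m_i,m_j).
\end{equation}
We need two elementary bounds,
\[
\Psi_{1/2}\le\tfrac37(m\sqrt n+n\sqrt m),\qquad \Psi_p\le2(mn)^{(1+p)/2}.
\]
With $w=\sqrt{m/n}+\sqrt{n/m}\ge2$, the first reads $w^3\le(w+2)(w-4/7)^2$. This
is $42w^2-96w+32\ge0$, which holds for $w\ge2$. The second follows from
$\Psi_p\le(1+p)m(2n)^p$ for $m\le n$. Since $f\le1$, (\ref{bk}) and (\ref{drift})
give
\begin{equation}\label{upper}
s_n'\le2\sum_{l=1}^n\binom{n+1}{l}s_ls_{n+1-l},\qquad
s_{1/2}'\le\tfrac{12}7\,s\,s_{1/2},\qquad
s_p'\le4s_{(1+p)/2}^2,
\end{equation}
where $n$ is a positive integer. In particular $s'\le4s^2$.

Let $T^\circ$ be the first time at which $s=2\Lambda$ or $s_3=\theta Ns^2$. The
mean number of clusters per node falls at rate
$2N^{-2}\E\sum_{i\not\sim j}f_T(g_{ij})$. Take two independent copies of
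$\bar\omega_T$, with one random pair in each. Since $f\ge h$, this rate is at least
twice the probability that both pairs are inter-cluster and the first wins. By
symmetry the rate is at least $(1-s/N)^2$. Hence $T^\circ\le1+o(1)$.

Since $f\ge\phi$ and $\E\chi^2\ge s^2$, Eq.~(\ref{drift}) gives
\[
s'\ge4(1-\theta)(s^2-s_3/N-K).
\]
Put $\alpha=1+\eta/2$. Before $T^\circ$ we then have $s'\ge4s^2/\alpha$ whenever
$s^2\ge K/\theta$. Consequently, for $T'\le T\le T^\circ$,
\begin{equation}\label{ints}
\begin{gathered}
\exp\Big(4\int_{T'}^Ts\Big)\lesssim\Big(\frac{s(T)}{s(T')}\Big)^{\alpha},\\
\int_0^Ts^b\lesssim s(T)^{b-1}\quad(b>1),\qquad
\int_T^{T^\circ}s^b\lesssim s(T)^{b-1}\quad(b<1).
\end{gathered}
\end{equation}
Integrating $s_2'\le12ss_2$ and $s_3'\le16ss_3+12s_2^2$ gives
$s_2\lesssim s^{3\alpha}$ and $s_3\lesssim s^{6\alpha-1}$. So
$s_3/(Ns^2)\lesssim\Lambda^{3+3\eta}/N\to0$, and $T^\circ=T_*$ for large $N$.

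Likewise $s_{1/2}\lesssim s^{3\alpha/7}$. H\"older's inequality gives
$s_{(1+p)/2}\le s_{1/2}^{1-p}s^p\lesssim s^{0.46}$, whose square has bounded
integral by (\ref{ints}). From (\ref{upper}) and (\ref{tail1}) we conclude that,
on $[0,T_*]$,
\begin{equation}\label{deficit}
s_p\lesssim1,\qquad 1-f_T(g)\lesssim g^{-\delta}+s/N .
\end{equation}

Insert this in (\ref{drift}), and use (\ref{bk}) and
$s_{1-\delta}\le s^{1-\delta}$. The result is
\begin{equation}\label{sprime}
0\le4s^2-s'\lesssim s^{2-2\delta}+s_3/N .
\end{equation}
Dividing by $s$ and integrating, we find $4\int_0^Ts=\ln s(T)+O(1)$. Hence
$s_2\lesssim s^3$. For $n\ge3$, induction in (\ref{upper}) gives
$s_n'\le4(n+1)ss_n+O(s^{2n})$, and therefore
\begin{equation}\label{moments}
s_n\lesssim s^{2n-1}\qquad(n=1,2,\dots).
\end{equation}
Dividing (\ref{sprime}) by $s^2$ and integrating up to $T_\Lambda$ now gives
\begin{equation}\label{inverse}
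0\le4(T_N-T)-1/s(T)\lesssim s(T)^{-1-2\delta}+\Lambda^2/N\qquad(T\le T_\Lambda).
\end{equation}

Harris's inequality gives $\E(S_1S_2)\ge ss_2$. The argument for (\ref{sprime})
thus also yields $0\le12ss_2-s_2'\lesssim s^{1-\delta}s_2+s^7/N$. The bounded ratio
$\kappa_N=s_2/s^3$ therefore satisfies
$|\kappa_N'|\lesssim s^{1-\delta}\kappa_N+s^4/N$, with $\kappa_N(0)=1$. By
(\ref{ints}),
\begin{equation}\label{kappa}
\kappa_N\asymp1,\qquad
|\kappa_N(T)-\kappa_N(T_*)|\lesssim s(T)^{-\delta}+\Lambda^3/N .
\end{equation}

\medskip\noindent\emph{Temporal variation of the acceptance function.}
We claim that, uniformly in $g$ and for almost every $T\le T_*$,
\begin{equation}\label{lip}
0\le-\partial_T\ln f_T(g)\lesssim s^{1-\delta}.
\end{equation}
The right side has bounded integral, and this will keep the feedback stable.
Since $\phi$ does not depend on time, it suffices to show
$-\partial_Th\lesssim s^{1-\delta}h$.

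For $g<2$, only pairs of isolated nodes contribute to $H$. Each such pair is
lost at rate at most $8$, so $-\partial_Th\le8h$.

For $g\ge2$ we have $h\gtrsim1$. Indeed, a positive fraction of the pairs have
$r_{ij}>2^{-1/a}$, and two given nodes are both isolated with probability at
least $e^{-16}$. The contribution of $(i,j)$ to $H$ drops only if their clusters
merge, or if one of them joins a third cluster and the gravity meets or crosses
$g$. Thus
\[
-\partial_Th\le\frac{4s^2}N+\frac8{N^3}\,\E\sum_{i,j,l}m_i\,
\mathbf 1\big(g_{ij}\le g\le g_{ij}(1+m_l/m_i)\big),
\]
with $i,j,l$ in distinct clusters.

Fix the partition and the nodes $i,l$, and put $w=m_l/m_i+N^{-1/2}$. For each
value of $m_j$, the condition confines $j$ to an annulus about $i$ of width at
most $m_l/(am_i)$. This annulus contains $O(Nw)$ nodes. The values
$m_j\le w^{-1/2}$ occur only if $w\le1$, and account for $O(Nw^{1/2})$ nodes. The
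other values account for at most $w^{p/2}\sum_jm_j^p$ nodes. The total is
$O(w^{p/2}(N+\sum_jm_j^p))$, where $j$ runs outside the clusters of $i$ and $l$.
By (\ref{bk}) and (\ref{deficit}),
\[
-\partial_Th\lesssim s^2/N+\big(s_{1-p/2}s_{p/2}+N^{-p/4}s\big)(1+s_p)
\lesssim s^{1-p/2}\le s^{1-\delta}.
\]
This proves (\ref{lip}).

\medskip\noindent\emph{Fluctuations of the acceptance function.}
Put $\rho(T)=N^{\eta/8}(s^3/N)^{1/2}$. Then $\rho=o(1)$ uniformly on $[0,T_*]$,
and (\ref{ints}) gives $\int_0^{T_*}\rho\lesssim N^{-\eta/8}\Delta$. We show that,
with overwhelming probability,
\begin{equation}\label{conc}
|H(\bar\omega_T,g)-h_T(g)|\lesssim(\rho(T)+\Delta)\,f_T(g)
\end{equation}
for all $T\le T_*$ and all possible gravities $g$. There are at most $N^4$ such
gravities. By monotonicity in $T$ and the bound on $\partial_Th$, a time grid of
spacing $N^{-2}$ suffices. So we may fix $T$ and $g$.

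Expand $S_2^n$ as a sum over $n$ nodes and group the nodes by cluster. By
(\ref{bk}) and (\ref{moments}), a group of $b$ nodes contributes a factor of at
most $N^{1-b}s_{3b-1}\lesssim s^{3b}$. So $\E S_2^n\lesssim s^{3n}$ for every
$n$. With overwhelming probability, therefore, $S_2\le v:=N^{\eta/8}s^3$.

Let $F$ be either $-H(\cdot,g)$ or
\[
\lambda_i=\frac4N\sum_{j\ne i}f_T(m_j/r_{ij}^a).
\]
In both cases $F(\omega')\ge F(\omega)-(4/N)\sum|A|$, summed over the clusters $A$
of $\omega$ that lie in no cluster of $\omega'$. Regard the marks on each pair as
one independent coordinate. Give weight $|A|$ to each pair whose mark helped to
build $A$, and weight zero to the other pairs. The squared weights sum to at most
$NS_2$. By locality, lowering $F$ by $\rho$ requires changing coordinates of
total weight at least $N\rho/4$. Talagrand's convex distance inequality
\cite{Tal} gives, for every $z$,
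\[
\Prob(F\le z)\,\Prob(F\ge z+\rho,\ S_2\le v)\le e^{-N\rho^2/(64v)}=e^{-N^{\eta/8}/64}.
\]
Thus $F$ is within $\rho$ of its median with overwhelming probability. As $F$ is
bounded, it is then within $2\rho$ of its mean. This proves (\ref{conc}) for
$g\ge2$.

For $g<2$ the function $f$ can be small, because the longest links join two
corners of the rhombus. Let $I_i$ indicate that $i$ is isolated, and put
$Y_i=\int_0^T\lambda_i$. The preceding bound gives
$\|\lambda_i-\E\lambda_i\|_{L^n}\lesssim\rho$ for every $n$. By Minkowski's and
Markov's inequalities, $|Y_i-\E Y_i|\le\Delta$ for all $i$, with overwhelming
probability.

An isolated node $i$ is linked at rate $\lambda_i$, so $I_ie^{Y_i}$ is a bounded
martingale. Take nonrandom numbers $c_i\in[0,1]$ supported on at most $k$ nodes,
where $k\ge N^{7/10}$, and put $\pi_i=e^{-\E Y_i(T)}$. The martingale
$\sum_ic_i\pi_iI_ie^{Y_i}$ has jumps $O(1)$ and predictable quadratic variation
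$O(k)$. Since $k\Delta^2\ge N^{1/30-\eta/2}$, Freedman's inequality \cite{Fr}
shows that it moves by at most $k\Delta$ with overwhelming probability. Hence
\[
\sum_ic_iI_i=\sum_ic_i\pi_i+O(k\Delta).
\]

For $g<2$ we have $N^2H=\sum_{i\ne j}c_{ij}I_iI_j$ with nonrandom
$c_{ij}\in[0,1]$. These vanish unless $r_{ij}\ge1-w$, where $w=1-g^{-1/a}$. Both
ends of such a pair lie within $O(w)$ of the acute corners, so we can take
$k\asymp\max(N^{7/10},Nw^2)$. Apply the last display first to the sum over $j$ and
then to the sum over $i$. With overwhelming probability, $H$ is within
$O(k^2\Delta/N^2)$ of a nonrandom number, and hence of its mean.

Finally, $k^2/N^2\asymp\max(N^{-3/5},w^4)\lesssim f_T(g)$. The first term is
covered by $\phi$. When $w^4\ge N^{-3/5}$, isolated pairs within $w/3$ of opposite
acute corners give $h\gtrsim w^4$. This completes the proof of (\ref{conc}).

\medskip\noindent\emph{Two clocks.}
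For a large constant $c$, define $D(T)$ on $[0,T_\Lambda]$ by
\[
D'=c\,(\rho+\Delta+s^{1-\delta}D),\qquad D(0)=0 .
\]
By (\ref{ints}), $D\lesssim\Delta$ and $D'=o(1)$. Since $|(1/s)'|\le4$ and
$\Lambda\Delta\to0$, we have $T+D\le T_*$ and $s(T\pm D)=(1+o(1))s(T)$.

Using the same marks as for $\hat\omega$, let $\omega^\pm$ be driven by
\[
f_T^\pm=(1\pm D'(T))\,f_{T\pm D(T)} .
\]
Then $\omega^\pm$ has the law of the time-changed process
$\bar\omega_{T\pm D(T)}$, so (\ref{conc}) applies to it. Suppose that
$\omega^-\preceq\hat\omega\preceq\omega^+$ just before a mark at time $T$. By
(\ref{conc}) and (\ref{lip}),
\begin{align*}
\max\{H(\hat\omega,g),\phi(g)\}&\le\max\{H(\omega^-,g),\phi(g)\}\\
&\le[1+O(\rho+\Delta)]\,f_{T-D}(g)\\
&\le[1+O(\rho+\Delta+s^{1-\delta}D)]\,f_{T+D}(g).
\end{align*}
The implied constant does not depend on $c$ once $N$ is large. For large enough
$c$, the last line is therefore at most $f_T^+(g)$. The same argument with
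$\omega^+$ gives the lower bound $f_T^-(g)$. So the order survives every mark.

Also $M_1(\omega^+)\le(N\chi(\omega^+))^{1/2}=o_P(N)$, so whp $\hat\omega$ equals
the model $\omega$ on this whole interval. We have proved that whp
\begin{equation}\label{sandwich}
\omega_T^-\preceq\omega_T\preceq\omega_T^+\quad\text{for all }T\le T_\Lambda,
\qquad\text{with }D=o(N^{-1/3}).
\end{equation}

\medskip\noindent\emph{The thermodynamic limit.}
Pass to a subsequence along which $T_N$ has a limit $T_c$. The bounds
$s'\le4s^2$ and $T_*\le1+o(1)$ give $1/4\le T_c\le1$. On a compact subinterval of
$[0,T_c)$, $s$ is bounded, by (\ref{ints}) with $b=0$. There
(\ref{var}), (\ref{moments}) and (\ref{sandwich}) give
$S_n(\omega_T)=s_n(T)+o_P(1)$ for every $n$.

View each cluster as a finite collection of points in the rhombus, and let
$\mu^N$ give weight $1/N$ to each cluster of the model. Every limit point $\mu$
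solves
\begin{equation}\label{kinetic}
\frac d{dT}\int\psi\,d\mu
=2\iint[\psi(A\cup B)-\psi(A)-\psi(B)]\,W_\mu(A,B)\,\mu(dA)\mu(dB),
\end{equation}
starting from uniformly distributed single nodes. Here
$W_\mu(A,B)=\sum_{x\in A,\,y\in B}H_\mu(|A||B|/|x-y|^a)$, and $H_\mu(g)$ is the
probability that two independent nodes sampled from $\mu$ have gravity below $g$.

To see this, take $\psi$ continuous and supported on bounded masses. Then
$\int\psi\,d\mu^N$ has jumps $O(1/N)$ at rate $O(N)$. It is therefore tight, and
its martingale part vanishes. The moment bounds prevent any loss of mass. Up to
$O(\chi/N)$, the drift is the mean of a bounded function of four independent nodes
and their clusters. This function is continuous unless positions coincide or
gravities tie. Both events are null in the limit, since positions are uniform and
$a>0$.

Equation (\ref{kinetic}) has at most one solution with $\int|A|^2d\mu$ bounded.
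We adapt the argument of Norris \cite{Norris}. Let $\mu,\tilde\mu$ be two
solutions with this integral at most $X$, and put
$Q=\int|A|\,d|\mu-\tilde\mu|$. Then $W_\mu\le|A||B|$ and
$|W_\mu-W_{\tilde\mu}|\le2Q|A||B|$. Subtract the equations and take $\psi(A)$ to
be $|A|$ times the sign of $\mu-\tilde\mu$. All terms converge absolutely.

In the term with kernel $W_\mu$ and measure
$(\mu-\tilde\mu)(dA)(\mu+\tilde\mu)(dB)$, the bracket times the sign at $A$ is at
most $2|B|$. This term is at most $8XQ$. The difference of the kernels contributes
at most $16XQ$. So $Q'\le24XQ$, and $Q=0$.

Thus $\mu^N\to\mu$ in probability along the subsequence. As all moments are
bounded, $S_n$ and $s_n$ tend to $\sigma_n=\int|A|^{n+1}d\mu$. By (\ref{inverse}),
\[
0\le4(T_c-T)-1/\sigma_1\lesssim\sigma_1^{-1-2\delta}.
\]
So $T_c$ is the blow-up time of the unique solution and does not depend on the
subsequence. Hence $T_N\to T_c$. By (\ref{kappa}), $\kappa_N(T_*)$ tends to a
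positive number $\kappa$, which is also the limit of $\sigma_2/\sigma_1^3$ as
$T\uparrow T_c$. This proves (\ref{sub}).

\medskip\noindent\emph{Crossing the critical point.}
As in Refs.~\cite{SW,JS,BBW}, we stop just before the transition and compare
what follows with ER growth. Let $T_1\le T_\Lambda$, and let $X\le\Lambda$ be
large. By (\ref{var}), (\ref{deficit}) and (\ref{sandwich}), whp
$S_p(\omega_{T_1})\lesssim1$, so that $N_{\ge k}\lesssim Nk^{-p}$ at time $T_1$.
Each merger raises $N_{\ge k}$ by less than $2k$, and whp there are at most $3N/X$
mergers during $[T_1,T_1+1/X]$. Taking $k=X^{1/8}$ in (\ref{tail2}), we find that
whp, throughout this interval,
\[
H(\omega_T,X^{1/2})\ge1-O(X^{-\delta/4})\ge1-X^{-\delta/5}.
\]
The model therefore lies between two ER evolutions. The \emph{upper} one accepts
every mark with $u\le1$. The \emph{lower} one keeps only the clusters that have
mass at least $X^{1/4}$ at time $T_1$, and accepts the marks between them with
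$u\le1-X^{-\delta/5}$. Discarding the small clusters lowers $S_n$, still
normalized by $N$, by at most $X^{n/4}$.

To prove (\ref{super}), fix a large $b$ and take $T_1=T_c-b\varepsilon$ and
$X=\sigma_1(T_1)$. As $\varepsilon\to0$ we have $X\sim1/(4b\varepsilon)$, so the
comparison lasts beyond $T_c+\varepsilon$. Apply (R3) to both evolutions. Its
formula is unchanged by restriction to a positive fraction of the nodes, provided
everything is still normalized by $N$. In both cases
$u\sim4(b+1)\varepsilon$, $d\sim4\varepsilon$, $S_2/S_1^3\to\kappa$ and
$S_3\lesssim S_1^5$. Hence both give
\[
C=\frac{8\varepsilon}\kappa\,[1+O(1/b)+o(1)]+o_P(1),
\]
where $o(1)$ refers to $\varepsilon\to0$. Choosing $b$ large and then
$\varepsilon$ small proves (\ref{super}).

To prove (\ref{window}), take $T_1=T_\Lambda$ and $X=\Lambda$. Start the upper
evolution from $\omega^+$ and the lower one from $\omega^-$. By
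(\ref{var}), (\ref{moments}), (\ref{kappa}) and (\ref{sandwich}), both starting
states satisfy
\begin{gather*}
\frac1\chi=\frac1\Lambda+O_P\big(\Delta+(\Lambda/N)^{1/2}+\Lambda^{-7/4}\big)
=\frac1\Lambda+o_P(N^{-1/3}),\\
\frac{S_2}{\chi^3}=\kappa+o_P(1),\qquad
M_1\le(NS_3)^{1/4}=o_P(N^{1/3}\Lambda).
\end{gather*}
Let $t_N\to t$, and run both for the time $\tau=1/(4\Lambda)+t_NN^{-1/3}$. Give
cluster $A$ the weight $x_A=\kappa^{1/3}N^{-2/3}|A|$. The upper evolution is then
the graph in (R2) with $q=4\tau\kappa^{-2/3}N^{1/3}$. In probability,
\[
\frac{\Sigma_3}{\Sigma_2^3}=\frac{S_2}{\kappa\chi^3}\to1,\qquad
\frac{\max x_A}{\Sigma_2}\to0,\qquad
q-\frac1{\Sigma_2}=\frac{N^{1/3}}{\kappa^{2/3}}\Big(4\tau-\frac1\chi\Big)
\to\frac{4t}{\kappa^{2/3}} .
\]
For the lower evolution, $q$ is smaller by $O(N^{1/3}\Lambda^{-1-\delta/5})$. This
tends to zero, because $(1/3-\delta/20)(1+\delta/5)>1/3$.

By (R2), both vectors of rescaled masses converge in law to
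$\xi(4\kappa^{-2/3}t)$. Their squared norms are ordered whp and have the same
limit law, so their difference tends to zero in probability. The norm inequality
in (R2) then puts the vector of the model within $o_P(1)$ of both. The upper
evolution is an exact multiplicative coalescent, so the Feller property gives
joint convergence at finitely many times.

It remains to return to discrete steps. For bounded $T$, whp the partition after
$\lfloor TN\rfloor$ steps lies between those at the Poisson times
$T\pm N^{-2/5}$. This shift is $o(N^{-1/3})$ and changes none of the limits above.
Monotonicity and the norm inequality transfer all three relations to the
original model. The theorem is proved.

\section{Discussion and Conclusions}

We have shown that $G_{\max}$ in free space has the ER critical behavior for
every $a>0$. Relations (\ref{sub}) and (\ref{super}) give $\gamma=\beta=1$, so
the variation of $\beta$ reported in Ref.~\cite{Zhu2} does not persist in the
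limit. The amplitude $1/4$ in (\ref{sub}) is also independent of $a$.

In the scaling variable $(T-T_N)N^{1/\nu}$, relation (\ref{window}) gives
$1/\nu=1/3$, in place of the estimate $0.3$ of Ref.~\cite{Zhu}. It also gives the
limit laws
\[
N^{1/3}C\to\kappa^{-1/3}\xi_1,\qquad
N^{-1/3}\chi\to\kappa^{-2/3}\sum_n\xi_n^2,
\]
with $\xi$ evaluated at $4\kappa^{-2/3}t$. Thus $\beta/\nu=1/3$, and
$\gamma/\nu=1/3$ for the mean cluster mass. The largest mass fluctuates on the
scale $N^{2/3}$. Neither of these measures of susceptibility has the exponent
$0.75$.

The proof explains why no law of the form $\nu=2/a$ appears. By (\ref{deficit}),
a link touching a heavy cluster wins with probability close to one, whatever its
length. Distance matters for the light clusters, and they set only the location
of the transition and the factor $\kappa$.

The theorem also separates the threshold from the balance points of link types
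used in Ref.~\cite{Zhu}. Put $c=\chi/N$. The next step offers zero, one or two
intra-cluster candidates with probabilities $F_I=(1-c)^2$, $F_{II}=2c(1-c)$ and
$F_{III}=c^2$. Hence $F_I=F_{II}$ at $c=1/3$. At $c=1/2$ we have
$F_I=F_{III}=1/4$ and $F_{II}=1/2$, the levels seen in the simulations. Since
$c\le C$, relation (\ref{super}) places both balance points strictly above $T_c$.

Some questions remain open. The window is centered at the nonrandom point $T_N$,
and we have not shown that $T_N-T_c=o(N^{-1/3})$. We have no closed form for
$T_c$ or $\kappa$. The proof does not cover $G_{\min}$, whose acceptance
probability decreases with gravity, or a finite transmission range.

\begin{thebibliography}{99}
\bibitem{WH} A. Weinrib and B. I. Halperin, Phys. Rev. B \textbf{27}, 413 (1983);
A. Weinrib, Phys. Rev. B \textbf{29}, 387 (1984).
\bibitem{ADS} D. Achlioptas, R. M. D'Souza, and J. Spencer, Science \textbf{323}, 1453 (2009).
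\bibitem{SW} J. Spencer and N. Wormald, Combinatorica \textbf{27}, 587 (2007).
\bibitem{JS} S. Janson and J. Spencer, \emph{Phase transitions for modified
Erd\H{o}s--R\'enyi processes}, arXiv:1005.4494.
\bibitem{RWb} O. Riordan and L. Warnke, arXiv:1704.08714;
M. Kang and O. Riordan, arXiv:2605.09466.
\bibitem{BBW} S. Bhamidi, A. Budhiraja, and X. Wang, arXiv:1106.1022 and arXiv:1212.5493.
\bibitem{Aldous} D. Aldous, Ann. Probab. \textbf{25}, 812 (1997).
\bibitem{RW} O. Riordan and L. Warnke, Ann. Appl. Probab. \textbf{22}, 1450 (2012).
\bibitem{RWs} O. Riordan and L. Warnke, \emph{The evolution of subcritical
Achlioptas processes}, arXiv:1204.5068.
\bibitem{dC} R. A. da Costa, S. N. Dorogovtsev, A. V. Goltsev, and J. F. F. Mendes,
arXiv:1503.00727.
\bibitem{HD} B. Hoagland and R. Durrett, arXiv:2305.05837.
\bibitem{Zhu} C.-P. Zhu, L.-T. Jia, B. J. Kim, B.-H. Wang, and H. E. Stanley,
arXiv:1204.1482.
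\bibitem{Zhu2} C.-P. Zhu, L.-T. Jia, L.-L. Sun, B. J. Kim, B.-H. Wang, C.-K. Hu,
and H. E. Stanley, arXiv:1912.11873.
\bibitem{BK} J. van den Berg and H. Kesten, J. Appl. Probab. \textbf{22}, 556 (1985).
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}
(Cambridge University Press, 2017), Chap.~20.
\bibitem{McK} H. P. McKean, Proc. Natl. Acad. Sci. USA \textbf{56}, 1907 (1966).
\bibitem{Tal} M. Talagrand, Publ. Math. IH\'ES \textbf{81}, 73 (1995).
\bibitem{Fr} D. A. Freedman, Ann. Probab. \textbf{3}, 100 (1975).
\bibitem{Norris} J. R. Norris, Ann. Appl. Probab. \textbf{9}, 78 (1999).
\end{thebibliography}

\end{document}
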